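\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Bij}{Bij}

\begin{document}

\title{Realizing $N_\infty$-operads as endomorphism operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Guti\'errez and White that determines, for a compact Lie group $G$, which sequences $\sF=(\sF_n)$ of families of subgroups of $G\times\Sigma_n$ come from $N_\infty$-operads. The operad we use is the endomorphism operad of the collection of universal spaces $(E\sF_n)$. The proof needs no free operads, trees, or model structures.
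\end{abstract}

\maketitle

\section{Introduction}

Commutative ring $G$-spectra carry norm maps, which were central to the work of Hill, Hopkins, and Ravenel \cite{HHR}. To describe multiplications that come with only some of the norms, Blumberg and Hill \cite{BH} defined $N_\infty$-operads. The $n$th space of such an operad is a universal space for a family $\sF_n$ of subgroups of $G\times\Sigma_n$, and these families record which norms are present. Blumberg and Hill found closure conditions that the families must satisfy, and conjectured that the conditions are sufficient. For every compact Lie group $G$, Guti\'errez and White \cite[Theorem 4.7]{GW} proved that $\sF=(\sF_n)$ comes from an $N_\infty$-operad if and only if it satisfies one closure condition, which they call \emph{realizability}.

In this paper, we prove their theorem by writing the operad down. Let $E$ be the collection of universal spaces $E(n)=E\sF_n$. Collections form a symmetric monoidal category, so $E$ has an endomorphism operad
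\[
P(k)=\Map(E^{\otimes k},E).
\]
Evaluation at a point gives a map $P(k)\to E(k)$. Realizability, through the universal property of $E$, gives a map $E(k)\to P(k)$. Equivariant maps into either space are unique up to homotopy, so $P(k)\simeq E(k)$.

We know of four earlier constructions. Guti\'errez and White take a cofibrant replacement of the commutative operad in a model structure on $G$-operads, and control its isotropy through a filtration of cellular extensions by trees. The other three are for finite $G$. Rubin \cite{Rub} computes the fixed points of a free operad in $G$-sets, and then attaches cells to make them contractible. Bonventre and Pereira \cite{BP} use equivariant trees and their theory of genuine equivariant operads. Szczesny \cite{Szc} introduces intersection operads, and cuts out a suboperad of a coinduced operad with the help of an auxiliary operad of posets. There is also an $\infty$-categorical counterpart, due to Nardin and Shah \cite[Section 2.4]{NS}. In the four constructions, the main task is to show that repeated composition creates no unwanted fixed points. For our $P$ this is immediate from the evaluation map, and the operad axioms hold for formal reasons. What remains is one isotropy computation, involving a single composition, and the same computation proves the converse.

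The ingredients are classical. The monoidal category of collections and its mapping objects go back to Kelly \cite{Kel}. Obtaining a contractible operad from the operations on a suitable object is the idea behind the linear isometries operad \cite{BV} and the Eilenberg--Zilber operad \cite{HS}. Our isotropy computation is a uniform version of \cite[Lemmas 4.10--4.12]{BH}, and corresponds to trees of height two in \cite{BP, GW, Rub}. Our contribution is the observation that $P$ solves the realization problem, which we have not seen elsewhere.

Section \ref{sec:prelim} reviews universal spaces and endomorphism operads, and Section \ref{sec:realizable} recalls realizable sequences. In Section \ref{sec:proof} we prove the theorem and deduce the Blumberg--Hill conjecture. In Appendix \ref{appendix}, which is not needed for the theorem, we check that the spaces $P(n)$ have the homotopy type of $G\times\Sigma_n$-CW complexes.

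\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and recall two standard constructions. Throughout, $G$ is a compact Lie group. Spaces are compactly generated and weak Hausdorff, subgroups are closed, and actions are continuous and written on the left. We put $\ul n=\{1,\dots,n\}$ for $n\geq0$.

\subsection{Spaces}

Let $K$ be a compact Lie group, and let $\sH$ be a \emph{family} in $K$, that is, a set of subgroups closed under conjugation and passage to subgroups. As in \cite[Section 2.2]{GW}, a $K$-space $X$ is a \emph{universal space} for $\sH$ if $X^\Gamma$ is contractible for $\Gamma\in\sH$ and empty for $\Gamma\notin\sH$.

\begin{definition}
A \emph{connecting homotopy} on a $K$-space $X$ is a $K$-homotopy $c\colon X\times X\times[0,1]\to X$ from the first projection to the second.
\end{definition}

If $X$ has a connecting homotopy, then every nonempty $X^\Gamma$ is contractible, and any two $K$-maps $Z\to X$ are $K$-homotopic. In particular, if $X$ and $X'$ both have connecting homotopies, then any $K$-maps $X\to X'$ and $X'\to X$ are inverse $K$-homotopy equivalences.

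The next lemma is a version of the usual existence theorem for universal spaces; compare \cite[Section I.6]{tD}. We include a proof, which combines the classical embedding of a $K$-space in a function space with the familiar shift to even and odd coordinates.

\begin{lemma}\label{lemma:universal}
Every family $\sH$ has a separable metrizable universal space $E\sH$ such that
\begin{itemize}
\item[{\rm (i)}] every separable metrizable $K$-space $Y$ whose isotropy groups lie in $\sH$ admits a $K$-map to $E\sH$, and
\item[{\rm (ii)}] $E\sH$ has a connecting homotopy.
\end{itemize}
\end{lemma}

\begin{proof}
Give the space $C(K)$ of continuous real functions on $K$ the supremum norm and the action $(bu)(a)=u(ab)$. The $K$-space $V=\prod_{i\geq1}C(K)$ is separable and metrizable, and so is its invariant subspace
\[
E\sH=\{v\in V\mid K_v\in\sH\}.
\]

For (i), assume $Y\neq\varnothing$, and choose a metric $d$ and a dense sequence $(q_i)$ in $Y$. The formula $\theta(y)_i(a)=d(ay,q_i)$ defines a continuous $K$-map $\theta\colon Y\to V$. Taking $a=1$ shows that $\theta$ is injective. Hence it preserves isotropy groups, and lands in $E\sH$.

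For (ii), let $\alpha,\beta\colon V\to V$ move the $i$th coordinate to position $2i$ and $2i+1$, respectively, and put zeros elsewhere. Let $c(v,w,-)$ be the piecewise linear path through $v$, $\alpha v$, $\beta w$, $w$. The linear $K$-maps $(1-t)\,\mathrm{id}+t\alpha$ and $(1-t)\,\mathrm{id}+t\beta$ are injective for $0\leq t\leq1$ (for $t<1$, look at the first nonzero coordinate). So the isotropy group is $K_v$ along the first segment and $K_w$ along the third. Inside the second it is $K_v\cap K_w$, since $\alpha v$ and $\beta w$ occupy disjoint coordinates. Thus the path stays in $E\sH$ when $v,w\in E\sH$.

Finally, $(E\sH)^\Gamma$ is empty for $\Gamma\notin\sH$ by construction. For $\Gamma\in\sH$ it is nonempty, by (i) applied to $K/\Gamma$, and therefore contractible, by (ii).
\end{proof}

\subsection{Operads}

A \emph{collection} $X$ is a sequence of $\Sigma_n$-spaces $X(n)$, $n\geq0$. We extend it to all finite sets by $X(T)=\Bij(\ul n,T)\times_{\Sigma_n}X(n)$, where $n=|T|$, and write $\tau_*$ for the map induced by a bijection $\tau$. Collections form a symmetric monoidal category enriched in spaces \cite{Kel}, with
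\[
(X\otimes Y)(T)=\coprod_{T=T_1\sqcup T_2}X(T_1)\times Y(T_2),
\qquad
\Map(X,Y)=\prod_{n\geq0}\Map_{\Sigma_n}(X(n),Y(n)).
\]
Like any object of such a category, $X$ has an \emph{endomorphism operad}
\[
\End_X(k)=\Map(X^{\otimes k},X),
\qquad
\gamma(\phi;\psi_1,\dots,\psi_k)=\phi\circ(\psi_1\otimes\dots\otimes\psi_k),
\]
whose unit is the identity of $X$. Explicitly,
\[
X^{\otimes k}(n)=\coprod_{f\colon\ul n\to\ul k}\ \prod_{i=1}^k X(f^{-1}(i)),
\]
and a point $\phi$ of $\End_X(k)$ is a sequence of $\Sigma_n$-maps $\phi_n\colon X^{\otimes k}(n)\to X(n)$. No relation is imposed between the $\phi_n$ for different $n$.

\subsection{Equivariant operads}

A \emph{$G$-operad} is an operad in $G$-spaces, so its unit is $G$-fixed and its composition maps are $G$-maps. A \emph{$G$-collection} $X$ is a sequence of $G\times\Sigma_n$-spaces. In this case $G\times\Sigma_k\times\Sigma_n$ acts on the points $(f,y)$ of $X^{\otimes k}(n)$ by
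\begin{equation}\label{eq:action}
(g,\sigma,\tau)(f,y)=(\sigma f\tau^{-1},y'),
\qquad\text{where } y'_{\sigma(i)}=g\,\tau_*y_i.
\end{equation}
We form $\End_X$ from the underlying collection, so the $\phi_n$ need not be $G$-maps. The group $G$ acts on $\End_X$ by conjugation. This action fixes the unit and commutes with $\gamma$, so $\End_X$ is a $G$-operad. The action of $G\times\Sigma_k$ on $\End_X(k)$ is
\begin{equation}\label{eq:conjugation}
((g,\sigma)\phi)_n(z)=g\,\phi_n\big((g,\sigma,1)^{-1}z\big).
\end{equation}

Lastly, we write
\[
X_{k,n}=\big(X(k)\times X^{\otimes k}(n)\big)/\Sigma_k
\]
for the quotient by the diagonal action. It is a $G\times\Sigma_n$-space. If $Q$ is a $G$-operad, the equivariance axioms say that its composition maps assemble into $G\times\Sigma_n$-maps $Q_{k,n}\to Q(n)$.

\section{Realizable sequences}\label{sec:realizable}

In this section we recall the condition of Guti\'errez and White. As in \cite[Section 4]{GW}, we consider sequences $\sF=(\sF_n)_{n\geq0}$ in which $\sF_n$ is a family in $G\times\Sigma_n$ that contains $G\times1$ and consists of graphs of homomorphisms $H\to\Sigma_n$ with $H\leq G$. An \emph{$N_\infty$-operad} is a $G$-operad whose spaces are universal for such a sequence. The restriction to graphs says exactly that $\Sigma_n$ acts freely on a universal space for $\sF_n$.

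For $H\leq G$, an $H$-set $T$ with $n$ elements is \emph{admissible} if the graph of its action $H\to\Sigma_n$ lies in $\sF_n$. This does not depend on how $T$ is numbered. We write $H_s$ for the stabilizer of a point $s$.

\begin{definition}\label{defn:realizable}
The sequence $\sF$ is \emph{realizable} if the following holds for every $H\leq G$ and every map $f\colon T\to S$ of finite $H$-sets: if $S$ is admissible, and each fiber $f^{-1}(s)$ is an admissible $H_s$-set, then $T$ is admissible. Fibers may be empty.
\end{definition}

\begin{remark}\label{remark:wreath}
In \cite[Definition 4.6]{GW} the condition is written
\[
\sF_k\wr(\sF_{n_1}\times\dots\times\sF_{n_k})\subset\sF_n,
\qquad n=n_1+\dots+n_k.
\]
The left side consists of the graphs of the homomorphisms $\rho\colon H\to\Sigma_n$ obtained by twisting a block sum of allowed $\rho_{n_i}$ by an allowed $\rho_k$. If $(i,j)$ denotes the $j$th element of the $i$th block, this means
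\[
\rho(h)(i,j)=(\rho_k(h)i,\ \rho_{n_i}(h)j).
\]
A homomorphism has this shape precisely when $f(i,j)=i$ is an $H$-map, and then $H_i$ acts on $f^{-1}(i)$ through $\rho_{n_i}$. This gives Definition \ref{defn:realizable}.

One point of interpretation should be made explicit. The function $\rho_{n_i}$ need only be a homomorphism on $H_i$, and it is this restriction that must be allowed by $\sF_{n_i}$. The definition is used in this way in \cite[Remark 4.8(3)]{GW}, where the $\rho_{n_i}$ are built from coset representatives. Example \ref{ex:C4} shows that the theorem would be false if one tested only those $\rho_{n_i}$ that are allowed homomorphisms on all of $H$.
\end{remark}

\section{Constructing $N_\infty$-operads}\label{sec:proof}

In this section we prove \cite[Theorem 4.7]{GW}, together with a description of the operad.

\begin{theorem}\label{thm:main}
Let $G$ be a compact Lie group. There is an $N_\infty$-operad $P$ with $P(n)$ a universal space for $\sF_n$ for all $n$ if and only if $\sF$ is realizable. In that case one may take $P=\End_E$, where $E(n)=E\sF_n$, and then $P(n)$ is $G\times\Sigma_n$-homotopy equivalent to $E\sF_n$.
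\end{theorem}

Both directions use the following restatement of realizability, which we prove after the theorem.

\begin{proposition}\label{prop:isotropy}
Let $X$ be a $G$-collection such that each $X(n)$ is a universal space for $\sF_n$. Then $\sF$ is realizable if and only if, for all $k,n\geq0$, the isotropy groups of $X_{k,n}$ lie in $\sF_n$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $P$ exists. Since there is an equivariant map $P_{k,n}\to P(n)$, every isotropy group of $P_{k,n}$ fixes a point of $P(n)$, and so lies in $\sF_n$. By Proposition \ref{prop:isotropy}, $\sF$ is realizable.

Conversely, suppose that $\sF$ is realizable. Let $E(n)=E\sF_n$ be the $G\times\Sigma_n$-space of Lemma \ref{lemma:universal}, with connecting homotopy $c_n$, and let $P$ be the $G$-operad $\End_E$. Fix $k\geq0$. We define three maps, which are continuous by the exponential law.

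\emph{A map $\epsilon\colon P(k)\to E(k)$.} Since $G\times1\in\sF_1$, we can choose a $G$-fixed point $e\in E(1)$. Let $z_0=(\mathrm{id},(e,\dots,e))\in E^{\otimes k}(k)$, and put
\[
\epsilon(\phi)=\phi_k(z_0).
\]
By \eqref{eq:action} we have $(g,\sigma,1)^{-1}z_0=(1,1,\sigma)z_0$. As $\phi_k$ is a $\Sigma_k$-map, \eqref{eq:conjugation} gives $\epsilon((g,\sigma)\phi)=(g,\sigma)\epsilon(\phi)$.

\emph{A map $\mu\colon E(k)\to P(k)$.} The space $E_{k,n}$ is the quotient of a separable metrizable space by a finite group, so it is separable and metrizable. Its isotropy groups lie in $\sF_n$ by Proposition \ref{prop:isotropy}. By Lemma \ref{lemma:universal}(i), we can choose a $G\times\Sigma_n$-map $m_n\colon E_{k,n}\to E(n)$ for each $n$. Put
\[
\mu(x)_n(z)=m_n[x,z].
\]
Each $\mu(x)_n$ is a $\Sigma_n$-map. The map $\mu$ is $G\times\Sigma_k$-equivariant, because $m_n[(g,\sigma)x,z]=g\,m_n[x,(g,\sigma,1)^{-1}z]$.

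\emph{A connecting homotopy $C$ on $P(k)$.} Put
\[
C(\phi,\psi,t)_n(z)=c_n(\phi_n(z),\psi_n(z),t).
\]
This is a point of $P(k)$ because $c_n$ is a $\Sigma_n$-map. By \eqref{eq:conjugation}, $C$ is $G\times\Sigma_k$-equivariant because $c_n$ is a $G$-map.

Both $P(k)$ and $E(k)$ now have connecting homotopies, so $\epsilon$ and $\mu$ are inverse $G\times\Sigma_k$-homotopy equivalences. Hence $P(k)$ is a universal space for $\sF_k$, and $P$ is an $N_\infty$-operad.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:isotropy}]
If $T$ is a finite $H$-set, then $H$ acts on $X(T)$ through $G$ and through $T$ simultaneously. By the hypothesis on $X$, the set $T$ is admissible if and only if this action has a fixed point.

Let $H\leq G$ act on $\ul k$ and $\ul n$ through homomorphisms $\sigma$ and $\tau$, put
\begin{equation}\label{eq:Delta}
\Delta=\{(h,\sigma(h),\tau(h))\mid h\in H\},
\end{equation}
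and let $f\colon\ul n\to\ul k$ be a function. We claim:
\begin{itemize}
\item[$(*)$] $\Delta$ fixes a point of the form $(x,f,y)$ in $X(k)\times X^{\otimes k}(n)$ if and only if $f$ is an $H$-map with admissible target and admissible fibers.
\end{itemize}
By \eqref{eq:action}, the point $(x,f,y)$ is fixed exactly when $f$ is an $H$-map, $x$ is fixed by the graph of $\sigma$, and
\begin{equation}\label{eq:fixed}
y_{\sigma(h)i}=h\,\tau(h)_*y_i\qquad\text{for all }h\in H,\ i\in\ul k.
\end{equation}
Given such a point, $x$ shows that $\ul k$ is admissible, and \eqref{eq:fixed} for $h\in H_i$ shows that $f^{-1}(i)$ is admissible. In the other direction, choose $x$ fixed by the graph of $\sigma$. For one $i$ in each orbit of $\ul k$, choose an $H_i$-fixed point $y_i\in X(f^{-1}(i))$. Then \eqref{eq:fixed} defines the other coordinates of $y$ unambiguously, and $(x,f,y)$ is fixed. This proves $(*)$.

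Suppose that the isotropy groups of each $X_{k,n}$ lie in $\sF_n$, and let $f\colon\ul n\to\ul k$ be an $H$-map with admissible target and fibers. By $(*)$, $\Delta$ fixes a point $(x,f,y)$. The graph of $\tau$ fixes the class of this point in $X_{k,n}$, and so lies in $\sF_n$. Thus $\sF$ is realizable.

Suppose that $\sF$ is realizable, and let $\Delta\leq G\times\Sigma_k\times\Sigma_n$ be the isotropy group of an arbitrary point $(x,f,y)$. If $(1,\sigma_0,\tau_0)\in\Delta$, then $\sigma_0$ fixes $x$, so $\sigma_0=1$ by freeness. Then $\tau_0$ preserves each fiber of $f$ and fixes each $y_i$, so $\tau_0=1$, again by freeness. Hence the compact group $\Delta$ projects isomorphically onto a subgroup $H\leq G$, and has the form \eqref{eq:Delta}. By $(*)$ and realizability, the graph of $\tau$ lies in $\sF_n$. This graph is the image of $\Delta$ in $G\times\Sigma_n$, which is the isotropy group of the class of $(x,f,y)$ in $X_{k,n}$.
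\end{proof}

The proof of the theorem is now complete, and we turn to the conjecture in its original form. An \emph{indexing system} $\sI$ assigns to each $H\leq G$ a class $\sI(H)$ of finite $H$-sets containing the trivial ones. These classes are closed under isomorphism, restriction, conjugation, subobjects, finite coproducts and products, and self-induction \cite[Definition 3.22]{BH}. The last condition says that $H\times_LT\in\sI(H)$ whenever $H/L\in\sI(H)$ and $T\in\sI(L)$.

\begin{corollary}
For a finite group $G$, every indexing system $\sI$ is the system of admissible sets of an $N_\infty$-operad.
\end{corollary}

\begin{proof}
The graphs of the actions on the $n$-element members of $\sI$ form a family $\sF_n$ containing $G\times1$. For $f\colon T\to S$ as in Definition \ref{defn:realizable}, we have $T\cong\coprod_sH\times_{H_s}f^{-1}(s)$, where $s$ runs over orbit representatives. Each $H/H_s$ is a subobject of $S$, so $T\in\sI(H)$ by closure under self-induction and coproducts. Thus $\sF$ is realizable, and Theorem \ref{thm:main} applies.
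\end{proof}

\begin{example}\label{ex:C4}
Let $G=C_4$. Declare admissible all finite $H$-sets for $H\neq C_4$, and those finite $C_4$-sets on which $C_2$ acts trivially. The map $C_4\to C_4/C_2$ has admissible target and fibers, but its source is not admissible. So no $N_\infty$-operad has these admissible sets. However, if $\rho_k$ and all the $\rho_{n_i}$ are allowed homomorphisms defined on $C_4$, then they are trivial on $C_2$, and so is their twisted block sum. This sequence therefore passes the narrower test mentioned in Remark \ref{remark:wreath}.
\end{example}

\begin{remark}
We do not claim that $P$ is cofibrant, but it does determine the homotopy type of the cofibrant operads used in \cite{GW}. In the $\sF$-model structure of \cite[Theorem 3.1]{GW}, weak equivalences and fibrations are detected on $\Gamma$-fixed points for $\Gamma\in\sF_n$. For realizable $\sF$, the map from $P$ to the terminal operad is thus a trivial fibration, so any cofibrant replacement $Q$ of the terminal operad maps to $P$. It follows that $Q(n)^\Gamma$ is empty for $\Gamma\notin\sF_n$, and that $Q\to P$ is a weak equivalence on all fixed point spaces.
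\end{remark}

\begin{remark}
An extension beyond graph subgroups is suggested in \cite[Remark 4.12]{GW}, and our proof provides one. Let the $\sF_n$ be arbitrary families with $G\times1\in\sF_1$, a condition forced by the unit of a $G$-operad. In Definition \ref{defn:realizable}, let $H$ range over compact Lie groups equipped with a homomorphism to $G$, and call an $H$-set admissible if the image of $H\to G\times\Sigma_n$ lies in $\sF_n$. Proposition \ref{prop:isotropy} still holds: in the last paragraph of its proof, take $H=\Delta$ instead of using freeness. The proof of Theorem \ref{thm:main} then shows that $\sF$ is realizable in this sense if and only if there is a $G$-operad whose spaces are universal for the $\sF_n$.
\end{remark}

\appendix

\section{}\label{appendix}

Results on algebras over $N_\infty$-operads, such as those in \cite[Sections 5 and 6]{GW}, often assume that the spaces of the operad have equivariant CW homotopy type. In this appendix we verify that assumption for our operads. We quote two results about a compact Lie group $K$.
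\begin{enumerate}
\item In a completely regular $K$-space, every point $v$ has a neighborhood in which all isotropy groups are conjugate to subgroups of $K_v$. This is a consequence of the slice theorem \cite[Section II.5]{Bre}.
\item Every $K$-ANR has the $K$-homotopy type of a $K$-CW complex \cite[Sections 13--14]{Mur}. Here a metrizable $K$-space is a \emph{$K$-ANR} if it is an equivariant neighborhood retract of every metrizable $K$-space that contains it as a closed invariant subspace.
\end{enumerate}

\begin{proposition}
If $\sF$ is realizable, then each space $\End_E(n)$ has the $G\times\Sigma_n$-homotopy type of a $G\times\Sigma_n$-CW complex.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:main} and (2), it suffices to show that the space $E\sH$ of Lemma \ref{lemma:universal} is a $K$-ANR. By (1), it is open in $V$. Suppose that it is a closed invariant subspace of a metrizable $K$-space $Z$. By Tietze's theorem, the functions $v\mapsto v_i(1)$ on $E\sH$ extend to continuous functions $u_i\colon Z\to\R$. The formula $r(z)_i(a)=u_i(az)$ defines a $K$-map $r\colon Z\to V$ that is the identity on $E\sH$. So $r$ retracts the invariant open neighborhood $r^{-1}(E\sH)$ onto $E\sH$.
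\end{proof}

\end{document}
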